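\documentclass[twocolumn,prl]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\ee{{\rm e}}
\def\br{{\bf r}}
\def\bp{{\bf p}}

\begin{document}

\title{Doubly dressed bosons without ionization -- exciton-polaritons in a terahertz field of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a perpendicular magnetic field turns the doubly dressed exciton-polariton, known so far as a lossy resonance of a three-level model, into an exactly bound quasiparticle. The terahertz (THz) field may have any amplitude and polarization. All electron-hole states and all counter-rotating THz terms are kept, and the Coulomb attraction is smoothed only at short distance. For almost every THz frequency and cavity detuning, the cavity photon decomposes completely into normalizable bosonic modes. In a leaky cavity the ionization yield is exactly zero at every detuning. The modes survive quantization of the THz field, and at weak coupling they reproduce the known lower, middle and upper polaritons.
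\end{abstract}

\maketitle

An emitter that exchanges energy with light faster than it decays is best described by dressed states. When the coupling approaches the transition frequency, this description meets a difficulty that few-level models hide. A real emitter has infinitely many levels, and a strong periodic field can drive it up through all of them. The existence of a dressed quasiparticle at ultra-strong coupling is therefore a question about the entire spectrum. Here we address it for an exciton dressed by both a near-infrared cavity photon and a terahertz (THz) field.

A quantum well exciton strongly coupled to a microcavity forms lower and upper polaritons (LP, UP)~\cite{Weisbuch}. Its internal $1s$--$2p$ transition can be driven by THz radiation, both without~\cite{Wagner} and with a cavity~\cite{Tomaino}. Pi\k{e}tka \emph{et al.}~\cite{Pietka} observed a third branch, the middle polariton (MP), and identified the three branches as doubly dressed bosons. Their derivation keeps two exciton levels and uses the rotating wave approximation (RWA) for the THz field. The remaining levels enter through fitted shifts and ionization rates. These levels matter: when the THz Rabi energy reached about half the photon energy, the lines were almost quenched, an effect attributed to ionization.

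In this letter we show that, in a perpendicular magnetic field, doubly dressed bosons exist at every THz amplitude, with neither approximation and with no ionization. Earlier work includes numerical Floquet spectra of excitons~\cite{Johnsen,Liu}, Floquet polaritons built from nonlinear susceptibilities~\cite{Huang}, and the full exciton series of an undriven magnetopolariton~\cite{Laird}. Magnetic control of THz transitions between excitons has been demonstrated~\cite{Bhattacharyya}. None of these works decides whether the strongly driven system has bound states. The closest rigorous results concern the forced oscillator. Enss and Veseli\'c~\cite{Enss} treated commensurate frequencies, while the stability theorems for incommensurate frequencies~\cite{Combescure,Wang,Grebert} require a weak perturbation. Our result has no small parameter.

We set $\hbar=1$. A single excitation is a pair $\psi=(c,\chi)$, where $c$ is the cavity photon amplitude and $\chi(\br)$ is the electron-hole relative wave function. It obeys
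\begin{align}
i\dot c&=\epsilon_C\,c+g\langle u|\chi\rangle,\nonumber\\
i\dot\chi&=\left[h_0+V(\br)+{\bf f}(t)\cdot\br\right]\chi+g\,c\,u. \label{model}
\end{align}
In a magnetic field $B$ the free relative motion is governed by~\cite{Gorkov,Laird}
\beq
h_0=\frac{\bp^2}{2\mu}+\frac{\mu\omega_B^2r^2}{2}+\omega_dL, \label{h0}
\eeq
where $\mu$ is the reduced mass, $L$ is the angular momentum, $\omega_{B,d}=(\omega_e\pm\omega_h)/2$, and $\omega_{e,h}=eB/m_{e,h}$. The THz force ${\bf f}(t)$ is any smooth real function of period $2\pi/\omega$. The optical vertex $u(\br)$ is a Schwartz function, such as a narrow Gaussian. The potential is real and smooth, with a tail no longer than the Coulomb one:
\beq
|\partial^\beta V(\br)|\le {\rm const}_\beta\,(1+r)^{-1-|\beta|} \label{V}
\eeq
for all multi-indices $\beta$. An example is $V=-e^2/\varepsilon\sqrt{r^2+r_0^2}$ with any $r_0>0$. As in Ref.~\cite{Pietka}, we work at low density, where pairs are noninteracting bosons, and we keep the RWA for the interband transition.

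Landau quantization alone does not prevent the pair from separating. At cyclotron resonance a charge climbs the Landau ladder without bound, even in an impurity potential~\cite{Asch}. At other frequencies, multiphoton transitions generally come arbitrarily close to resonance. We only ask that this does not happen too fast: for some $\gamma>0$,
\beq
|s_1\omega_e+s_2\omega_h+s_3\omega|\ge\frac{\gamma}{(|s_1|+|s_2|+|s_3|)^{3}} \label{dio}
\eeq
for all integers $s_i$ with $s_3\ne0$. For any masses, this holds for almost every ratio $\omega/B$.

\medskip
\noindent{\bf Theorem.} \emph{Let $B>0$ and assume (\ref{V}) and (\ref{dio}). The following holds for every ${\bf f}$ and every $g$.}

\emph{(i) For almost every $\epsilon_C$, Eq.~(\ref{model}) has countably many solutions $\ee^{-iE_jt}\psi_j(t)$ with real $E_j$, where the $\psi_j=(c_j,\chi_j)$ are periodic and orthonormal at each time, such that}
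\beq
\sum_j|c_j(t)|^2=1\quad\text{\it for all } t. \label{complete}
\eeq
\emph{Each $\chi_j$ is smooth in $t$ and is a Schwartz function of $\br$.}

\emph{(ii) For every $\epsilon_C$, the quasienergy spectrum has no absolutely continuous part. If mirror loss is added, $\epsilon_C\to\epsilon_C-i\kappa$ with $\kappa>0$, a photon placed in the cavity at any time leaves through the mirrors with probability one.}
\medskip

The proof is given in the Supplementary Information (SI). Part (i) defines the quasiparticles. If $\hat X^\dagger(\br)$ creates a pair, the operators
\beq
\hat b_j^\dagger(t)=c_j(t)\,\hat a_C^\dagger+\int d^2r\,\chi_j(\br,t)\,\hat X^\dagger(\br)
\eeq
satisfy $[\hat b_i,\hat b_j^\dagger]=\delta_{ij}$, and in the Heisenberg picture $\hat b_j\propto\ee^{-iE_jt}$. Equation~(\ref{complete}) gives $\hat a_C=\sum_jc_j\hat b_j$, with no remainder in a continuum. Writing $c_j(t)=\sum_kc_{jk}\ee^{ik\omega t}$, the period-averaged spectral function of the cavity is
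\beq
A(E)=\sum_{j,k}|c_{jk}|^2\,\delta(E-E_j+k\omega). \label{A}
\eeq
These sharp lines carry all of the weight. The mode expansion converges uniformly in time, so the probability that a pair created by the photon is wider than $R$ tends to zero as $R\to\infty$, uniformly in time.

The idea of the proof is as follows. In the frame that follows the free driven motion, the THz field only shakes the Coulomb center, over a distance that may be large. A pair that has absorbed many photons is fast and spends little time near this center. High on the Landau ladder the shaking is therefore weak at any amplitude. Condition (\ref{dio}) separates the remaining resonances by wide nonresonant regions, which the wave function cannot cross unless its quasienergy lies in a set of measure zero. This set does not depend on the cavity, so almost every cavity tuning avoids it.

The three known branches are the weak-coupling limit of Eq.~(\ref{A}). Take $V$ and $u$ radial and ${\bf f}\cdot\br=Fx\cos\omega t$, with $\omega$ close to the transition from $1s$ to one Zeeman component of $2p$. Define $\Omega_C=2g|\langle u|1s\rangle|$, $\Omega_T=F|\langle2p|x|1s\rangle|$, $\delta=\epsilon_C-\epsilon_{1s}$ and $\Delta=\epsilon_{2p}-\epsilon_{1s}-\omega$. Scale all four by a small number $\lambda$, and exclude accidental degeneracies. Then all but $O(\lambda)$ of the weight lies within $O(\lambda^{3/2})$ of the eigenvalues of
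\beq
H_3=\epsilon_{1s}+\begin{pmatrix}\delta&\Omega_C/2&0\\ \Omega_C/2&0&\Omega_T/2\\0&\Omega_T/2&\Delta\end{pmatrix}, \label{H3}
\eeq
which is the matrix of Ref.~\cite{Pietka} (see SI). At stronger driving, $H_3$ ceases to apply, but Eqs.~(\ref{complete})--(\ref{A}) remain exact.

The THz field can also be treated quantum mechanically. Consider $n$ polaritons distributed over a fixed finite set of modes $\psi_j$, and a THz mode with about $N\gg n$ photons. In the SI we construct a state $\Psi$ for which the fully quantized Hamiltonian obeys
\beq
\Big\|\Big(\hat H-N\omega-\sum_jn_jE_j\Big)\Psi\Big\|\le {\rm const}\,\frac{n^2}{N}\,\|\Psi\|, \label{quantum}
\eeq
where $n_j$ are the occupations. The error per polariton is $O(n/N)$. This is the accuracy estimated in Ref.~\cite{Pietka} within the two-level RWA, now proved for all levels and at any coupling.

The situation at $B=0$ is different. There, a THz photon resonant with the $1s$--$2p$ transition of a two-dimensional hydrogenic exciton also ionizes the $2p$ state. For $\delta=\Delta=0$, Fermi's golden rule gives the MP the width (see SI)
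\beq
\Gamma_{MP}\simeq0.087\,\frac{\Omega_T^2}{\omega}\,\frac{\Omega_C^2}{\Omega_C^2+\Omega_T^2}. \label{width}
\eeq
This lowest-order result has no fitted constant. It is a power of the field, in contrast to the tunneling law used in Ref.~\cite{Pietka}. The magnetic field removes this loss to all orders.

The theorem has limits. It does not describe the existing zero-field data, and it omits phonons, disorder, nonparabolicity and an unsmoothed Coulomb core. It does not say how many lines share the weight at a given amplitude. Resolving them requires at least that the cyclotron energy exceed the other linewidths. In GaAs, $\omega_e\approx1.7$~meV per tesla, to be compared with the polariton linewidth of $0.3$~meV in Ref.~\cite{Pietka}.

In conclusion, doubly dressed bosons do not depend on the three-level truncation or on the THz rotating wave approximation. In a magnetic field, and outside parameter sets of measure zero, they are exact bound modes that exhaust the cavity field at every THz strength. Magnetopolaritons thus offer a route to ultra-strong THz dressing without field ionization.

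\clearpage

\section{Supplementary information for ``Doubly dressed bosons without ionization''}

\section{Floquet model for exciton-polaritons in a magnetic field}

\subsection{Frequency condition}

For given integers $s_i$, the frequencies that violate (\ref{dio}) form an interval of length $2\gamma|s_3|^{-1}(|s_1|+|s_2|+|s_3|)^{-3}$. Summing over $s_1,s_2$ gives at most ${\rm const}\,\gamma/s_3^2$, so the total measure is at most ${\rm const}\,\gamma$. Hence almost every $\omega$ satisfies (\ref{dio}) for some $\gamma>0$. Since $\omega_{e,h}\propto B$, the condition depends only on $\omega/B$ and the masses.

\subsection{Hamiltonian in the moving frame}

We have $h_0=\omega_en_++\omega_hn_-+\omega_B$ and $L=n_+-n_-$, where $n_\pm$ are oscillator numbers. Thus $h_0+{\bf f}\cdot\br$ describes two forced oscillators. By (\ref{dio}), no harmonic of $\omega$ equals $\pm\omega_e$ or $\pm\omega_h$, so the classical equations have a smooth periodic solution $(\boldsymbol\alpha(t),\boldsymbol\pi(t))$. Following Husimi~\cite{Husimi}, we transform the pair component with $D(t)=\exp[i(\boldsymbol\pi\cdot\br-\boldsymbol\alpha\cdot\bp)]$. The linear terms cancel and leave a real periodic c-number. We absorb its oscillating part into the phase of $D$. Its mean, which does not depend on $\epsilon_C$, goes into the origin of energy.

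The potential becomes $W=V(\br+\boldsymbol\alpha(t))$ and the vertex becomes $u(t)=D^\dagger(t)u$. We call a periodic function of $t$ \emph{regular} if it is smooth with values in the Schwartz space. The vertex $u(t)$ is regular, and $D(t)$ preserves regularity. It therefore suffices to prove the theorem in the moving frame.

Let $\mathcal H$ be the space of periodic square-integrable $\psi(t)$, with the period-averaged scalar product. The Floquet operator is
\beq
K=\begin{pmatrix}\epsilon_C-i\partial_t&g\langle u(t)|\\ g|u(t)\rangle&K_0+W\end{pmatrix},\quad K_0=h_0-i\partial_t.
\eeq
It is a bounded perturbation of $K_d={\rm diag}(\epsilon_C-i\partial_t,K_0)$ and is self-adjoint. It is related to the propagator $U$ by~\cite{Howland74}
\beq
(\ee^{-i\tau K}\psi)(t)=U(t,t-\tau)\,\psi(t-\tau). \label{howland}
\eeq
We write $P$ for the projector on the photon component, $|C\rangle=(1,0)$ for the bare photon, and $\phi_0\in\mathcal H$ for the constant function $|C\rangle$.

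We decompose $\chi=\sum_m\chi_m$ over \emph{sites} $m=(\ell,k)\in\mathbb Z^2$. Here $\chi_m=\Pi_m\chi$ is a radial function times $\ee^{i\ell\varphi+ik\omega t}$. The sites with a given $k$ form a \emph{layer}. On site $m$, the operator $K_0$ has the simple levels
\beq
d=\omega_B\mathcal N+\omega_d\ell+\omega k,\quad\mathcal N=2n_r+|\ell|+1, \label{levels}
\eeq
with $n_r=0,1,\dots$ and spacing $2\omega_B$.

We set $|m|=|\ell|+|k|$, $[m]=1+|m|$ and $[k]=1+|k|$. The symbols $\lesssim$ and $\asymp$ hide constants independent of the site, and $O([m]^{-\infty})$ means $O([m]^{-q})$ for every $q$. Lengths are measured in units of $(\mu\omega_B)^{-1/2}$, and $w=(1+r^2)^{1/2}$.

\section{Bound dressed states at arbitrary THz strength}

The proof uses the scheme developed for Anderson localization: isolation of resonant regions~\cite{FS}, followed by averaging over one parameter~\cite{DLS,SW,Howland87}. No disorder is present here. The required smallness comes from the speed of highly excited pairs, and the parameter is the cavity energy.

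We fix a bounded interval $J$ and take $E\in J$. A site is \emph{resonant} if one of its levels satisfies $|d-E|<[m]^{-1/12}$.

\subsection{Coupling between sites}

The operator $\Pi_mwW\Pi_{m'}$ multiplies by a Fourier coefficient of $wW$ in $(\varphi,t)$. Each $\varphi$ derivative brings one factor of $r$ and one derivative of $V$. By (\ref{V}), all $\varphi$ and $t$ derivatives of $wW$ are bounded. Hence, for every $q$,
\beq
\|\Pi_mwW\Pi_{m'}\|\lesssim[m-m']^{-q}. \label{hop}
\eeq
The same bound holds for $W$ itself.

Next, let $\phi$ be a normalized eigenfunction of $H_B=(\bp^2+r^2)/2$ with eigenvalue $\mathcal N$. We use a Morawetz-type identity. The commutator of $H_B$ with $\bp\cdot\nabla w+\nabla w\cdot\bp$ has zero expectation value in $\phi$, so
\beq
\int\partial_i\phi^*\,(\partial_i\partial_jw)\,\partial_j\phi=\int\Big(\tfrac14\nabla^4w+\br\cdot\nabla w\Big)|\phi|^2.
\eeq
The right side is $\lesssim\mathcal N^{1/2}$, because $\br\cdot\nabla w\le r$ and $\langle r^2\rangle=\mathcal N$. The Hessian of $w$ is at least $w^{-3}$. Integration by parts gives
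\begin{align}
\int w^{-3}|\nabla\phi|^2&=\int\Big[(2\mathcal N-r^2)w^{-3}+\tfrac12\nabla^2w^{-3}\Big]|\phi|^2\nonumber\\
&\ge2\mathcal N\langle w^{-3}\rangle-{\rm const}.
\end{align}
Thus $\langle w^{-3}\rangle\lesssim\mathcal N^{-1/2}$, and H\"older's inequality yields
\beq
\|w^{-1}\phi\|^2\lesssim\mathcal N^{-1/3}. \label{fast}
\eeq

We now show that on a nonresonant site
\beq
\|(K_0-E)^{-1}\Pi_mw^{-1}\|\lesssim[m]^{-1/12}. \label{green}
\eeq
The squared Hilbert--Schmidt norm of this operator is $\sum_{n_r}\|w^{-1}\phi_{n_r}\|^2/(d-E)^2$. From (\ref{levels}), $[m]\lesssim\mathcal N+|d-E|$, so each level has $\mathcal N\gtrsim[m]$ or $|d-E|\gtrsim[m]$. By (\ref{fast}) and the constant level spacing, levels of the first kind contribute $\lesssim[m]^{-1/3}[m]^{1/6}$. Those of the second kind contribute $\lesssim[m]^{-1}$. This proves (\ref{green}).

\subsection{Resonant regions}

At a resonant level, $\omega_en_++\omega_hn_-\le\omega|k|+{\rm const}$. Hence $|\ell|\lesssim[k]$ and $[m]\asymp[k]$. Let $\mathcal R_k(E)$ be the set of resonant sites in layer $k$, and put $R=[k]^{1/40}$.

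\emph{For large $|k|$, every resonant site of another layer is farther than $5R$ from $\mathcal R_k$.} Suppose two such sites were within $5R$. Their resonant levels would satisfy
\beq
|d-d'|=|s_1\omega_e+s_2\omega_h+s_3\omega|\lesssim[k]^{-1/12},
\eeq
with $s_3=k-k'\neq0$ and $s_1-s_2=\ell-\ell'$. Both $s_3$ and $s_1-s_2$ are $O(R)$. Since $s_1\omega_e+s_2\omega_h=2\omega_Bs_2+(s_1-s_2)\omega_e$, all three $s_i$ are $O(R)$. Condition (\ref{dio}) then gives $|d-d'|\gtrsim[k]^{-3/40}$. This is a contradiction, because $3/40<1/12$.

Let $\Lambda=\Lambda_k(E)$ be the set of sites within $2R$ of $\mathcal R_k(E)$. Let $\Pi_\Lambda$ be its projector, and let $K_\Lambda$ be the restriction of $\Pi_\Lambda(K_0+W)\Pi_\Lambda$ to its range. We count the eigenvalues of these operators.

Only $O([k])$ sites of layer $k$ can be resonant for some $E\in J$, and each is resonant on a bounded number of subintervals. So $\Lambda_k(E)$ takes $O([k])$ different values as $E$ crosses $J$. Each of these sets has $O([k]R^2)$ sites. By the min-max principle, $W$ moves each eigenvalue by at most $\|W\|$. Hence $K_\Lambda$ has $O([k]R^2)$ eigenvalues within distance 1 of $J$. Altogether there are $O([k]^{2+1/20})$ such eigenvalues for layer $k$.

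Let $S_k$ be the set of $E\in J$ within $[k]^{-4}$ of one of them. Then $\sum_k|S_k|<\infty$. By the Borel--Cantelli lemma, the energies that belong to infinitely many $S_k$ form a null set. Let $S$ be the union of these null sets over countably many intervals $J$ covering the real line. \emph{The set $S$ has measure zero and does not depend on $\epsilon_C$.} For $E\in J\setminus S$ and all large $|k|$,
\beq
\|(K_{\Lambda_k(E)}-E)^{-1}\|\le[k]^4. \label{box}
\eeq

\subsection{Decay of the solutions}

\noindent{\bf Proposition.} \emph{Let $E\notin S$, and let $(c,\chi)$ solve $K\psi=E\psi$ site by site, with $|c_k|\lesssim[k]^2$ and $x_m:=\|\chi_m\|\lesssim[m]^2$. Then $c$ is smooth and $\chi$ is regular.}
\medskip

\emph{Step 1: the photon component.} For regular $v$, define the periodic distribution $F_v(t)=\langle v(t)|\chi(t)\rangle$. Its Fourier coefficients are $O([k]^2)$, since $\|v_m\|=O([m]^{-\infty})$. The equations give
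\begin{align}
-i\dot c&=(E-\epsilon_C)c-gF_u,\nonumber\\
-i\dot F_v&=F_{v'}-g\langle v|u\rangle c,
\end{align}
where $v'=(i\partial_t-h_0-W+E)v$ is again regular. If the coefficients of $c$ and of every $F_v$ are $O([k]^q)$, these equations show that they are $O([k]^{q-1})$. By induction $c$ is smooth. Therefore
\beq
(K_0+W-E)\chi=\sigma,\qquad\sigma=-g\,c\,u, \label{source}
\eeq
with a regular source $\sigma$.

\emph{Step 2: far from resonances.} On a nonresonant site,
\beq
\chi_m=(K_0-E)^{-1}\Big(\sigma_m-w^{-1}\sum_{m'}\Pi_mwW\chi_{m'}\Big).
\eeq
By (\ref{hop}) and the polynomial bound on $x_{m'}$, the terms with $|m'-m|>[m]^{1/80}$ sum to $O([m]^{-\infty})$. With (\ref{green}) we obtain
\beq
x_m\lesssim[m]^{-1/12}\max_{|m'-m|\le[m]^{1/80}}x_{m'}+O([m]^{-\infty}). \label{iterate}
\eeq
Call $m$ \emph{remote} if its distance from every resonant site is at least $[m]^{1/60}$. Fix $q$. From a remote site with $[m]$ large enough, (\ref{iterate}) can be iterated $q$ times without meeting a resonance. This gives $x_m\lesssim[m]^{2-q/12}$. Hence $x_m=O([m]^{-\infty})$ on remote sites.

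\emph{Step 3: near resonances.} Take $|k|$ large and $\Lambda=\Lambda_k(E)$ nonempty. From (\ref{source}),
\beq
(K_\Lambda-E)\Pi_\Lambda\chi=\Pi_\Lambda\sigma-\Pi_\Lambda W(1-\Pi_\Lambda)\chi. \label{quasi}
\eeq
Consider $m'\notin\Lambda$. If $m'$ is within $3R$ of $\mathcal R_k$, the separation property places it at least $2R$ from every resonant site. It is then remote, and $x_{m'}=O([k]^{-\infty})$. Otherwise $m'$ is farther than $R$ from $\Lambda$, and by (\ref{hop}) all such sites together contribute $O([k]^{-\infty})$.

The set $\Lambda$ has polynomially many sites, all with $[m]\asymp[k]$. So the right side of (\ref{quasi}) is $O([k]^{-\infty})$, and by (\ref{box}) so is $\Pi_\Lambda\chi$. Every non-remote site with large $[m]$ belongs to some $\Lambda_k(E)$ with $[k]\asymp[m]$. Thus $x_m=O([m]^{-\infty})$ on all sites.

\emph{Step 4: regularity.} We have shown that $\partial_t^aL^b\chi$ is square integrable for all $a,b$. Equation~(\ref{source}) reads
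\beq
\omega_BH_B\chi=(E+i\partial_t-\omega_dL-W)\chi+\sigma.
\eeq
The function $W$ and its $\varphi$ and $t$ derivatives have bounded spatial derivatives of all orders, so they preserve the domain of $H_B^q$. By induction on $q$, $H_B^q\partial_t^aL^b\chi$ is square integrable for all $q,a,b$. Hence $\chi$ is regular. This proves the proposition.

\subsection{Completeness of the dressed states}

We use the generalized eigenfunction theorem~\cite{PSW}. Let $Y$ be bounded, positive and injective, with $Y(K+i)^{-1}$ Hilbert--Schmidt. Then for almost every $E$ with respect to the spectral measure of $K$, there is $\psi\neq0$ with $Y\psi\in\mathcal H$ and $\langle\psi|(K-E)\phi\rangle=0$ whenever $\phi$ and $K\phi$ lie in the range of $Y$.

Take $Y=[m]^{-2}$ on pair sites and $Y=[k]^{-2}$ on photon harmonics. On each site, $\sum_{n_r}(1+d^2)^{-1}$ is bounded by a constant. So $Y(K_d+i)^{-1}$ is Hilbert--Schmidt, and by the resolvent identity so is $Y(K+i)^{-1}$. By (\ref{hop}) and the regularity of $u$, the basis eigenvectors of $K_d$ are admissible test vectors. The proposition therefore applies, and spectrally almost every $E\notin S$ is an eigenvalue. There are only countably many eigenvalues, so the continuous part of the spectral measure is carried by $S$. Since $|S|=0$, there is no absolutely continuous spectrum for any $\epsilon_C$. This is the first claim of part (ii).

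We now average over $\epsilon_C$. For $z=E+i\eta$ with $\eta>0$, and for $\kappa\ge0$, put $\Phi=(K-i\kappa P-z)^{-1}\phi_0$. Then
\beq
{\rm Im}\langle\phi_0|\Phi\rangle=\kappa\|P\Phi\|^2+\eta\|\Phi\|^2. \label{optical}
\eeq
The left side is at most $\|P\Phi\|$, so for $\kappa>0$
\beq
\|P\Phi\|\le1/\kappa,\qquad\eta\|\Phi\|^2\le1/\kappa. \label{bounds}
\eeq
As a function of $-\epsilon_C+i\kappa$, the quantity $\langle\phi_0|\Phi\rangle$ is analytic in the upper half plane, has positive imaginary part, and is bounded by $1/\kappa$. It is thus a Herglotz function of total mass at most one. At $\kappa=0$ this gives $\int d\epsilon_C\,{\rm Im}\langle\phi_0|\Phi\rangle\le\pi$.

Let $A_{\epsilon_C}$ be the spectral measure of $\phi_0$. Stone's formula and Fatou's lemma give
\beq
\int d\epsilon_C\,A_{\epsilon_C}(I)\le|I|
\eeq
for open intervals $I$, and hence for all Borel sets. Taking $I=S$, we find $A_{\epsilon_C}(S)=0$ for almost every $\epsilon_C$. For these values, $\phi_0$ lies in the closed span of the eigenvectors of $K$ with $E\notin S$. By the proposition, all of these are regular.

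By (\ref{howland}), the eigenspace of $K$ at $E$ corresponds to the eigenspace of $U(2\pi/\omega,0)$ with eigenvalue $\ee^{-2\pi iE/\omega}$. We choose an orthonormal basis in each of the latter spaces that arises from some $E\notin S$. This defines the $\psi_j(t)$, which stay orthonormal under the evolution.

Let $\mathcal B(t)=U(t,0)\mathcal B(0)$ be their closed span at time $t$. Since $\phi_0$ is a limit in $\mathcal H$ of sums of eigenvectors, $|C\rangle\in\mathcal B(t)$ for almost every $t$. The vector $U(0,t)|C\rangle$ is continuous in $t$ and $\mathcal B(0)$ is closed, so this holds for all $t$. Parseval's identity gives (\ref{complete}) and proves part (i).

\subsection{Model including mirror losses}

Let $\epsilon_C$ be arbitrary, $\kappa>0$ and $K_\kappa=K-i\kappa P$. The norm of $\ee^{-i\tau K_\kappa}\phi_0$ is nonincreasing in $\tau$. By Plancherel's theorem,
\beq
\lim_{\tau\to\infty}\|\ee^{-i\tau K_\kappa}\phi_0\|^2=\lim_{\eta\to0}\frac1\pi\int dE\,\eta\|\Phi\|^2. \label{yield}
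\eeq
We have $\Phi=(K-z)^{-1}P(\phi_0+i\kappa P\Phi)$, and by (\ref{bounds}) the vector in the last bracket has norm at most 2. The operator $(K-z)^{-1}P$ is Hilbert--Schmidt, because $(K_d-z)^{-1}P$ is. Therefore
\beq
\eta\|\Phi\|^2\le4\int\frac{\eta\,d\nu(x)}{(x-E)^2+\eta^2},
\eeq
where $\nu(I)={\rm tr}\,P\,1_I(K)P$. The measure $\nu$ is singular, so its Poisson integral tends to zero for almost every $E$.

The integrand in (\ref{yield}) is bounded by $1/\kappa$, so the integral over $|E|\le M$ tends to zero by dominated convergence. For the tails we use $z\Phi=-\phi_0+(K_\kappa-z)^{-1}K_\kappa\phi_0$. With Plancherel's theorem, it bounds the contribution of $|E|>M$ by $4\eta/(\pi M)+2\|K_\kappa\phi_0\|^2/M^2$. Letting $M\to\infty$ shows that (\ref{yield}) vanishes.

Equation~(\ref{howland}) also holds for $K_\kappa$. So (\ref{yield}) is the probability that the excitation never escapes, averaged over the injection time $t_0$. This probability is nonnegative. It is continuous in $t_0$, because the propagator is a strongly continuous contraction. It therefore vanishes for every $t_0$, which completes part (ii).

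\section{Relation to the three-level description}

\subsection{Weak-coupling limit}

We return to the laboratory frame, with radial $V$ and $u$, and with ${\bf f}\cdot\br=Fx\cos\theta$, $\theta=\omega t$. Let $1s$ and $2p$ be the lowest states of $h_0+V$ with $\ell=0$ and $\ell=1$. Write $K=K^{(0)}+K^{(1)}$, where $K^{(0)}$ corresponds to $g=F=\delta=\Delta=0$, and $K^{(1)}$ is linear in these four quantities. We scale them together by $\lambda$, with $\Omega_C,\Omega_T\neq0$.

The states $|C,k{=}0\rangle$, $|1s,k{=}0\rangle$ and $|2p,k{=}{-1}\rangle$ have the common quasienergy $\epsilon_{1s}$. The compression of $K$ to them is $H_3$, up to phases of the basis vectors. Its eigenvectors $v_i$ have eigenvalues $e_i$ separated by gaps proportional to $\lambda$.

The operator $K^{(1)}$ maps the $v_i$ into the sites $(0,0)$, $(\pm1,\pm1)$, $(2,0)$, $(0,-2)$ and $(2,-2)$, and into the photon state. On each site $K^{(0)}$ has discrete spectrum. Excluding accidental degeneracies means that no other level on these sites equals $\epsilon_{1s}$. The reduced resolvent $G'$ of $K^{(0)}$ at $\epsilon_{1s}$ is then bounded there, and so is $xG'$. The vectors $\tilde v_i=v_i-G'K^{(1)}v_i$ satisfy
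\begin{align}
(K-e_i)\tilde v_i&=-(K^{(1)}+\epsilon_{1s}-e_i)G'K^{(1)}v_i\nonumber\\
&=O(\lambda^2).
\end{align}

Let $Q_i$ be the spectral projector of $K$ on $|E-e_i|\le\lambda^{3/2}$, in a fixed energy unit. The spectral theorem gives $\|(1-Q_i)\tilde v_i\|^2=O(\lambda)$, and $\|Q_i\tilde v_j\|=O(\lambda)$ for $j\ne i$. Since $\phi_0=\sum_j\langle v_j|\phi_0\rangle\tilde v_j+O(\lambda)$,
\beq
\|Q_i\phi_0\|^2=|\langle v_i|\phi_0\rangle|^2+O(\lambda).
\eeq
The three windows thus carry the LP, MP and UP photon fractions, which sum to one.

\subsection{Quantized THz field}

Let $H^{(i)}$ be the Hamiltonian of Eq.~(\ref{model}) at ${\bf f}=0$ for the $i$th of $n$ bosons. Let $X=\sum_ix_i$, where $x_i$ acts on the pair component. In the dipole gauge, with the self-polarization term,
\begin{align}
\hat H={}&\sum_iH^{(i)}+\omega\,\hat a_T^\dagger\hat a_T\nonumber\\
&+\frac{F}{2\sqrt N}(\hat a_T+\hat a_T^\dagger)X+\frac{F^2}{4N\omega}X^2.
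\end{align}
We use the standard correspondence between Floquet harmonics and photon numbers~\cite{Guerin}. The regularity of the modes is what controls its error.

Assume part (i) of the theorem applies, and fix finitely many laboratory-frame modes $\psi_j(\theta)$. They are the columns of an isometry $\mathcal U(\theta)$. The normalized Fock state with occupations $n_j$ is $\Xi(\theta)=\mathcal U(\theta)^{\otimes n}\xi$, where $\xi$ is a fixed symmetric unit vector. Its harmonics obey
\beq
\Big(\sum_iH^{(i)}+k\omega-\mathcal E\Big)\Xi_k+\frac F2X(\Xi_{k-1}+\Xi_{k+1})=0, \label{harm}
\eeq
with $\mathcal E=\sum_jn_jE_j$. By regularity, $x\mathcal U$, $x^2\mathcal U$, $\mathcal U'$ and $x\mathcal U'$ are bounded uniformly in $\theta$. Expanding the sums over particles gives
\begin{align}
\|X\Xi\|+\|\partial_\theta\Xi\|&\lesssim n,\nonumber\\
\|X\partial_\theta\Xi\|+\|X^2\Xi\|&\lesssim n^2, \label{moments}
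\end{align}
with constants independent of $n$.

Define $\Psi=\sum_{k\ge-N}\Xi_k\otimes|N+k\rangle$. Then $\|\Psi\|^2\ge1-\|\partial_\theta\Xi\|^2/N^2=1-O(n^2/N^2)$. By (\ref{harm}), the component of $(\hat H-N\omega-\mathcal E)\Psi$ along $|N+k\rangle$ is
\beq
\frac F2X\left(\zeta_k\Xi_{k-1}+\zeta_{k+1}\Xi_{k+1}\right)+\frac{F^2}{4N\omega}X^2\Xi_k,
\eeq
where $\zeta_k=\sqrt{1+k/N}-1$. Since $|\zeta_k|\le|k|/N$, Parseval's identity and (\ref{moments}) give Eq.~(\ref{quantum}). In particular, $\Psi$ is stationary up to an error $O(n^2t/N)$ after a time $t$.

\section{Ionization at zero magnetic field}

This section is a lowest-order calculation and is not used in the theorem. For $h=\bp^2/2-1/r$ we have $\epsilon_{1s}=-2$ and $\epsilon_{2p}=-2/9$, so the resonance is at $\omega=16/9$~\cite{Yang}. The radial functions are $4\ee^{-2r}$ and $(128/243)^{1/2}r\ee^{-br}$ with $b=2/3$. For the $2p_x$ state they give $\Omega_T^2=243F^2/4096$.

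One more photon takes $2p_x$ to the continuum at wave number $p=\sqrt{28}/3$. The energy-normalized continuum functions are
\beq
R_\ell=A_\ell\frac{(2pr)^\ell}{(2\ell)!}\ee^{-ipr}\,{}_1F_1\!\Big(\ell+\tfrac12+\tfrac ip;2\ell+1;2ipr\Big),
\eeq
with $A_0^2=2/(1+\ee^{-2\pi/p})$ and $A_2^2=A_0^2(\frac14+p^{-2})(\frac94+p^{-2})$. Their Laplace transforms are $\int_0^\infty r^\ell R_\ell\ee^{-br}dr=A_\ell(2p)^\ell J_\ell$, where
\beq
J_\ell=(b^2+p^2)^{-\ell-1/2}\,\ee^{-(2/p)\arctan(p/b)}.
\eeq
The dipole integrals $I_\ell=\int_0^\infty R_\ell\,r^3\ee^{-br}dr$ are therefore $I_0=-A_0\partial_b^3J_0$ and $I_2=-4p^2A_2\partial_bJ_2$. At $b=2/3$,
\beq
I_2^2=2I_0^2=32A_0^2\,(9/32)^5\,\ee^{-(4/p)\arctan\sqrt7}.
\eeq
The angular weights of the $s$ and $d$ channels are $1/2$ and $1/4$, and the golden rule gives
\begin{align}
\Gamma_{2p}&=2\pi\Big(\frac F2\Big)^2\frac{128}{243}\Big(\frac{I_0^2}{2}+\frac{I_2^2}{4}\Big)\nonumber\\
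&=\frac{4\pi}{9}\,\frac{\ee^{-(6/\sqrt7)\arctan\sqrt7}}{1+\ee^{-3\pi/\sqrt7}}\,\frac{\Omega_T^2}{\omega}\approx0.087\,\frac{\Omega_T^2}{\omega}.
\end{align}
At this order the photon and $1s$ components have no open ionization channel. For $\delta=\Delta=0$, the MP eigenvector of $H_3$ is proportional to $(\Omega_T,0,-\Omega_C)$. Multiplying $\Gamma_{2p}$ by its $2p$ fraction gives Eq.~(\ref{width}), valid for $\Omega_C,\Omega_T\ll\omega$.

\end{document}
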